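\documentclass[preprint,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Hidden Off-Diagonal Long Range Order in Spin-Chains of Arbitrary Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the hidden Off-Diagonal Long Range Order (ODLRO) proposed by Anderson for the Heisenberg chain of every spin $S$, and for the Inverse Square Exchange model. The overlap of the $N$ site groundstate with the $N-2$ site groundstate plus a singlet is asymptotically at least $(2S+1)^{-1/2}$. For the Heisenberg chains no exact solution is used: the order follows from reflection positivity and strong subadditivity of entropy. The bound extends to a general class of chains, in which its constant is optimal. We also give a sharp bound, valid at every finite size, on the amplitude for moving a singlet halfway around the ring.
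\end{abstract}
\maketitle

Anderson proposed in 1991 that the Heisenberg chain has a hidden order parameter, the operator that lengthens the chain by two sites and puts the new spins in a singlet \cite{pwa}. Let $\Psi_N$ be the normalized groundstate of a ring with an even number $N$ of sites, and let $s$ be the normalized singlet of two adjacent spins. The conjecture is that
\begin{equation}
\Omega_N=|\langle \Psi_N|s\otimes\Psi_{N-2}\rangle|
\end{equation}
stays away from zero as $N\to\infty$. Talstra, Strong and Anderson \cite{TSA} tested this numerically for three spin-$\frac12$ chains (see also \cite{PS}). They extrapolated to $0.820$ for the Heisenberg model, $0.817$ for the Inverse Square Exchange (ISE) model \cite{HS}, and $0.808$ for the $XY$ model. For the $XY$ model they announced a rigorous asymptotic lower bound of $e^{-5/2}\simeq0.08$. For the ISE model they evaluated a different overlap, that with a two spinon state. The later papers on site insertion \cite{later} likewise rely on numerics or on explicit wavefunctions. We show here that the order does not depend on solvability.

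Our main result concerns the periodic chains
\begin{equation}
H_N=\sum_{j=1}^N\left(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta S^z_jS^z_{j+1}\right).
\label{xxz}
\end{equation}
{\em For every spin $S=\frac12,1,\frac32,\ldots$ and every $0<\Delta\le1$,}
\begin{equation}
\sum_{N=4,6,\ldots}\left[\frac1{\sqrt{2S+1}}-\Omega_N\right]_+^2\le\frac{4S(S+1)}{\Delta},
\qquad\mbox{\em so that}\qquad
\liminf_{N\to\infty}\Omega_N\ge\frac1{\sqrt{2S+1}} .
\label{main}
\end{equation}
Here $[x]_+=\max(x,0)$. The second inequality also holds for the spin-$\frac12$ $XY$ model, where it replaces $0.08$ by $0.707$. {\em For the ISE model,}
\begin{equation}
\Omega_N\ge\frac1{\sqrt2}-O\!\left(\sqrt{\frac{\log N}{N}}\right).
\label{mainise}
\end{equation}

It is convenient to work in a larger class of models. Rotate the odd sites by $\pi$ about the $y$ axis. Then (\ref{xxz}) takes the form
\begin{equation}
H_N=\sum_{j=1}^N\left(b_j+h_{j,j+1}\right),\qquad h=-\sum_aA^a\otimes\bar A^a ,
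\label{class}
\end{equation}
with $b=0$ and $A^a=S^x,S^y,\sqrt\Delta\,S^z$. The bar denotes complex conjugation in the $S^z$ basis. Up to a sign the singlet becomes $s=d^{-1/2}\sum_{k=1}^d|kk\rangle$, with $d=2S+1$. We now allow any number $d$ of states per site, any Hermitian $A^a$ and any real symmetric $b$, and we keep this definition of $s$. The ring $N=2$ has two bonds. We write $E_N$ for the groundstate energy and $\gamma_N$ for the gap above it. {\em If the groundstates of (\ref{class}) are unique and $\gamma_N\ge\gamma/N$ for some $\gamma>0$ and all even $N$, then}
\begin{equation}
\sum_{N=4,6,\ldots}\left[d^{-1/2}-\Omega_N\right]_+^2\le\frac{8\|h\|}{\gamma}.
\label{general}
\end{equation}

The order can also be seen in a single ring, without any assumption on the gap. Put
\[
N=2n\ge4,\qquad m=n-1,\qquad L=N-2=2m .
\]
Let $\phi$ be the state on $L$ sites obtained by contracting sites $N$ and $1$ of $\Psi_N$ with $s$. Thus $\|\phi\|\le1$ and $\Omega_N=|\langle\Psi_L|\phi\rangle|$. With $U$ the translation on $L$ sites, define $G(r)=\langle\phi|U^r|\phi\rangle$. Up to a phase, $G(r)$ is the expectation value in $\Psi_N$ of the operator that deletes a singlet and reinserts it $r$ sites away. {\em For every chain (\ref{class}) with a unique groundstate, and for the ISE model,}
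\begin{equation}
|G(L/2)|\ge\frac1d\qquad\mbox{\em for every even } N\ge4 .
\label{odlro}
\end{equation}
This includes (\ref{xxz}) for all $S$ and all $\Delta>0$.

The proof of (\ref{main}) has three steps. An entropy inequality produces a state $\chi$ on $L$ sites whose overlap with $\phi$ is at least $d^{-1/2}$. Reflection positivity puts the energy of $\chi$ within $o(1/N)$ of $E_L$. A gap of order $1/N$ then forces $\chi$ to be close to $\Psi_L$.

We begin by recalling reflection positivity in the matrix form of Kennedy, Lieb and Shastry \cite{KLS}, which Schupp applied to rings cut into unequal arcs \cite{Schupp}. Write a normalized wavefunction as a matrix $c$. Its rows are labeled by the spins on sites $1,\ldots,p$, and its columns by the remaining $q=N-p$ spins in the order $N,N-1,\ldots,p+1$. The scalar product is $\Tr c^\dagger c'$. An operator on the second arc acts by right multiplication with its transpose, so (\ref{class}) becomes
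\begin{equation}
H_Nc=K_pc+cK_q-\sum_a\left(\bar A^a_1c\bar A^a_1+A^a_pcA^a_q\right),
\label{matrix}
\end{equation}
where $K_p$ is the Hamiltonian of the open chain of $p$ sites.

More generally, let $Hc=Kc+cK'-\sum_aB_acB_a'$ with Hermitian $K,K',B_a,B_a'$. Let $H^-$ be obtained by replacing the primed matrices by the unprimed ones, and $H^+$ by the opposite replacement. Put $c_-=(cc^\dagger)^{1/2}$ and $c_+=(c^\dagger c)^{1/2}$; both are normalized. In the singular bases of $c$, with singular values $\lambda_k$,
\[
\Tr c^\dagger BcB'=\sum_{k,l}\lambda_k\lambda_lB_{kl}B'_{lk}
\le\tfrac12\Tr c_-Bc_-B+\tfrac12\Tr c_+B'c_+B' .
\]
It follows that
\begin{equation}
\langle c|H|c\rangle\ge\tfrac12\langle c_-|H^-|c_-\rangle+\tfrac12\langle c_+|H^+|c_+\rangle .
\label{rp}
\end{equation}
For (\ref{matrix}) we have $H^-=H_{2p}$ and $H^+=H_{2q}$. Taking $p=q=n$ and $c=\Psi_N$ shows that $c_-$ is also a groundstate. By uniqueness we may choose the phase so that
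\begin{equation}
\Psi_N=\rho^{1/2},
\label{sqrt}
\end{equation}
where $\rho=cc^\dagger$ is the density matrix of sites $1,\ldots,n$.

We now carry out the first step, which uses only (\ref{sqrt}) and the fact that $\Psi_N$ is an eigenstate of translation. Tracing out either end of the half ring gives the same density matrix,
\[
\sigma=\Tr_1\rho=\Tr_n\rho ,
\]
once the remaining sites are numbered $1,\ldots,m$. Define
\begin{equation}
\chi=\sigma^{1/2},\qquad X=\Tr_1\rho^{1/2},\qquad Y=\Tr_n\rho^{1/2},
\end{equation}
and read these matrices as states of the ring of $L$ sites. The state $\chi$ is normalized; it is the canonical purification of $\sigma$. Contracting sites $N$ and $1$ with $s$ is a partial trace, so $\phi=X/\sqrt d$. Contracting sites $n$ and $n+1$ instead gives $Y/\sqrt d$, which by translation invariance equals $U^m\phi$ up to a phase. Hence
\begin{equation}
\langle\chi|\phi\rangle=d^{-1/2}\Tr X\chi,\qquad |G(m)|=d^{-1}\Tr XY .
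\label{traces}
\end{equation}

Let ${\cal S}_k$ be the von Neumann entropy of $k$ consecutive sites in $\Psi_N$. Strong subadditivity \cite{SSA} gives ${\cal S}_{n+1}+{\cal S}_{n-1}\le2{\cal S}_n$. Since $\Psi_N$ is pure, ${\cal S}_{n+1}={\cal S}_{n-1}$. Therefore
\begin{equation}
{\cal S}_n\ge{\cal S}_m .
\label{ssa}
\end{equation}
The positive matrices $X$, $Y$ and $\sigma$ have the same kernel, because $\rho$ and $\rho^{1/2}$ do, and we take all logarithms on the supports. The relative entropy $\Tr\rho(\log\rho-\log\tau)$ cannot increase when the same partial trace is applied to $\rho$ and $\tau$ \cite{SSA}. This holds whatever the normalization of $\tau$. For $\tau=\rho^{1/2}$ the relative entropy equals $-{\cal S}_n/2$, and the two partial traces give
\begin{equation}
\Tr\sigma\log X\ge\tfrac12{\cal S}_n-{\cal S}_m,\qquad
\Tr\sigma\log Y\ge\tfrac12{\cal S}_n-{\cal S}_m .
\label{dpi}
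\end{equation}
For any positive $Z$ with the same support as $\sigma$, the Golden--Thompson inequality \cite{GT} and the Gibbs variational principle give
\[
\log\Tr XZ\ge\log\Tr e^{\log X+\log Z}\ge\Tr\sigma(\log X+\log Z)+{\cal S}_m .
\]
Take $Z=\chi$, for which $\Tr\sigma\log\chi=-{\cal S}_m/2$, and then $Z=Y$. With (\ref{traces})--(\ref{dpi}) we find
\begin{equation}
\langle\chi|\phi\rangle\ge\frac{e^{({\cal S}_n-{\cal S}_m)/2}}{\sqrt d}\ge\frac1{\sqrt d},
\qquad
|G(m)|\ge\frac{e^{{\cal S}_n-{\cal S}_m}}{d}\ge\frac1d .
\label{key}
\end{equation}
This proves (\ref{odlro}) for the chains (\ref{class}).

To pass from $\chi$ to $\Psi_L$, put $\epsilon_N=\langle\chi|H_L|\chi\rangle-E_L$. The component of $\chi$ orthogonal to $\Psi_L$ has squared norm at most $\epsilon_N/\gamma_L$. Since $\|\phi\|\le1$, Eq.~(\ref{key}) gives
\begin{equation}
\Omega_N\ge d^{-1/2}-\sqrt{\epsilon_N/\gamma_L}\,.
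\label{reduce}
\end{equation}

The second step is to bound $\epsilon_N$. We apply (\ref{rp}) to $\Psi_N$ again, now with arcs $p=n-1$ and $q=n+1$. For this cut $cc^\dagger=\sigma$, so $c_-$ is exactly $\chi$. The energy of $c_+$ is at least $E_{N+2}$. Thus
\begin{equation}
0\le\epsilon_N\le\kappa_N\equiv2E_N-E_{N-2}-E_{N+2}.
\label{kappa}
\end{equation}
The concavity $\kappa_N\ge0$ is due to Schupp \cite{Schupp}. What we use in addition is that this second difference controls the state $\chi$.

The second differences are automatically small. Cutting a bond changes a groundstate energy by at most $\|h\|$. If $E^\circ_p$ is the lowest eigenvalue of $K_p$, then $E^\circ_p+\|h\|$ is therefore subadditive in $p$, and $E^\circ_p-\|h\|$ is superadditive. So $|E^\circ_p-pe_\infty|\le\|h\|$, where $e_\infty=\lim E^\circ_p/p$, and $F_n=E_{2n}-2ne_\infty$ satisfies $|F_n|\le2\|h\|$. The increments $D_n=F_n-F_{n-1}$ obey $D_n-D_{n+1}=\kappa_{2n}\ge0$. They are nonnegative, since otherwise $F_n$ would be unbounded below. Summing by parts,
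\[
\sum_{n=2}^k(n-1)\kappa_{2n}=F_k-F_1-(k-1)D_{k+1}\le4\|h\| .
\]
Hence
\begin{equation}
\sum_{N=4,6,\ldots}(N-2)\,\epsilon_N\le8\|h\| .
\label{sum}
\end{equation}
Equations (\ref{reduce}) and (\ref{sum}) prove (\ref{general}).

The third step is to verify the hypotheses of (\ref{general}) for the chain (\ref{xxz}). We show that its groundstate is unique for $\Delta>0$, and that
\begin{equation}
\gamma_N\ge2\Delta/N\qquad(0<\Delta\le1).
\label{gap}
\end{equation}
The norm $\|h\|$ of a bond of (\ref{xxz}) is convex in $\Delta$ and equals $S(S+1)$ at $\Delta=\pm1$. So (\ref{general}) and (\ref{gap}) will give (\ref{main}). The auxiliary estimate (\ref{gap}) combines Gaussian domination \cite{KLS} with the Lee--Yang property \cite{LY}. The latter has recently been used to obtain gaps proportional to an applied field \cite{LYgap}. We need zero field, and so include a proof.

Consider first the states of nonzero magnetization. In the rotated basis the magnetization is $M=\sum_j(-1)^jS^z_j$; it takes integer values. For real $f_1,\ldots,f_N$, let $H(f)$ be obtained from (\ref{class}) by replacing each term $-\Delta S^z_jS^z_{j+1}$ with
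\[
\tfrac\Delta2\left[(S^z_j-f_j-S^z_{j+1}+f_{j+1})^2-(S^z_j)^2-(S^z_{j+1})^2\right].
\]
This term couples its two sites only through $-\Delta(S^z_j-f_j)(S^z_{j+1}-f_{j+1})$, so (\ref{rp}) applies to any cut into equal halves. The lowest eigenvalue of $H(f)$ is thus at least the mean of those for the two patterns obtained by reflecting one half of $f$ onto the other.

Among the patterns $f\in\{\pm f_0\}^N$ that minimize this eigenvalue, take one with the fewest sign changes. If it had a sign change we could cut through it. Both reflected patterns would then be minimizers, and one would have fewer sign changes. So a constant pattern, for which $H(f)=H_N$, is a minimizer. The pattern $f_j=(-1)^jf_0$ now gives $H_N-4\Delta f_0M+2\Delta Nf_0^2\ge E_N$. Choosing $f_0=M/N$, we see that the lowest energy with magnetization $M$ satisfies
\begin{equation}
E_N(M)\ge E_N+2\Delta M^2/N .
\label{gd}
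\end{equation}
In each sector the lowest state is unique by the Perron--Frobenius theorem \cite{LM}. For $\Delta>0$ the groundstate is therefore unique and has $M=0$.

It remains to exclude a lower excitation with $M=0$. For this we start again from (\ref{xxz}) and rotate the odd sites about the $z$ axis, which reverses the sign of the $xx$ and $yy$ terms. Write each spin as a sum of $2S$ spins $\frac12$. This defines a Hamiltonian $\tilde H$ on $Q=2SN$ spins $\frac12$. It is a sum of pair terms $\tilde h=-S^xS^x-S^yS^y+\Delta S^zS^z$, and the original chain is its restriction to states that are symmetric within each site. The lowest state of $\tilde H$ in each magnetization sector is unique and positive, hence symmetric within each site, so its energy is $E_N(M)$. By (\ref{gd}), it suffices to show that the first excited level of $\tilde H$ contains a state with $M\ne0$.

Represent the configuration with up spins on a set $I$ by the monomial $\prod_{i\in I}x_i$, so that states become polynomials of degree at most one in each $x_i$. A polynomial is called stable if it has no zero with all its variables in the open upper half plane. We use two known results.

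(i) If a linear map $T$, acting on the variables $x$, takes $\prod_i(x_i+y_i)$ to a polynomial that is stable in $(x,y)$, then it takes every stable state to a stable state or to zero \cite{BB}.

(ii) If a stable polynomial $P$ has real coefficients and degree at most one in each variable, then $\partial_uP\,\partial_vP-P\,\partial_u\partial_vP\ge0$ at all real points, for any two of its variables $u,v$ \cite{Br}.

For $\tau>0$, the pair operator $e^{-\tau\tilde h}$ takes $(x_1+y_1)(x_2+y_2)$ to
\[
\alpha_1(x_1x_2+y_1y_2)+\alpha_2(x_1y_2+x_2y_1)+\alpha_3(x_1y_1+x_2y_2),
\]
with $\alpha_1=e^{-\tau\Delta/4}$, $\alpha_2=e^{\tau\Delta/4}\cosh\frac\tau2$ and $\alpha_3=e^{\tau\Delta/4}\sinh\frac\tau2$. The Hessian of this quadratic form has the eigenvalue $\alpha_1+\alpha_2+\alpha_3$ and the three eigenvalues $\alpha_i-\alpha_j-\alpha_k$, where $\{i,j,k\}=\{1,2,3\}$. The last three are nonpositive for $|\Delta|\le1$. Suppose the form vanished at $\xi+i\eta$, with all components of $\eta$ positive. Then it would take the same positive value on $\xi$ and on $\eta$, and these vectors would be orthogonal with respect to it. That requires two positive eigenvalues, so the form is stable.

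By (i), each of the invertible operators $e^{-\tau\tilde h}$ preserves stability. Apply a Trotter product of them to $\prod_i(x_i+y_i)$, with the $y_i$ fixed in the upper half plane. The result is stable in $(x,y)$, and by Hurwitz's theorem so is its nonzero limit
\begin{equation}
P_t(x,y)=e^{-t\tilde H}\prod_i(x_i+y_i)=y_1\cdots y_Q\sum_ke^{-t\tilde E_k}\psi_k(x)\psi_k(z),
\qquad z_i=1/y_i .
\end{equation}
Here the $\psi_k$ are real orthonormal eigenstates of definite magnetization, with energies $\tilde E_k$, and $\psi_0$ is the groundstate.

Take real $x$ and $z$ with all $z_i\ne0$ and $\psi_0(x)\psi_0(z)\ne0$. For large $t$, (ii) states that $\partial_{x_i}\partial_{y_i}\log|P_t|\le0$, or equivalently $\partial_{x_i}\partial_{z_i}\log|P_t|\ge0$. The factor $y_1\cdots y_Q\,\psi_0(x)\psi_0(z)$ drops out of this mixed derivative. With $u_k=\psi_k/\psi_0$, the leading order as $t\to\infty$ gives
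\begin{equation}
{\sum_k}'\,(\partial_iu_k)(x)\,(\partial_iu_k)(z)\ge0\qquad(i=1,\ldots,Q),
\label{ray}
\end{equation}
where the sum is over the first excited level.

Suppose that every state of this level had $M=0$. Each $u_k$ in (\ref{ray}) would be homogeneous of degree zero, so $\partial_iu_k$ would be odd. Taking $z$ positive and $x=-z$ would give $\sum_k'(\partial_iu_k)(z)^2\le0$ for every $i$. Then $u_k$ would be constant and $\psi_k$ proportional to $\psi_0$, which is impossible. This proves (\ref{gap}) and completes the proof of (\ref{main}).

The spin-$\frac12$ $XY$ model also has the form (\ref{class}). Its free fermion solution \cite{LSM} gives a unique groundstate and $\gamma_N=\tan(\pi/2N)\ge\pi/2N$. Thus (\ref{general}) applies, and $\liminf\Omega_N\ge1/\sqrt2$.

We turn to the ISE model,
\begin{equation}
H_N=\sum_{i<k}J_N(k-i)\,{\bf S}_i\cdot{\bf S}_k,\qquad J_N(r)=\frac{(\pi/N)^2}{\sin^2(\pi r/N)},\qquad S=\tfrac12 .
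\end{equation}
Its couplings depend on $N$, so (\ref{kappa}) is not available, and we use two exact results instead.

The first is the spectrum \cite{motif}. The multiplets are labeled by the subsets $\{\mu_i\}$ of $\{1,\ldots,N-1\}$ without consecutive elements, and have energies
\[
\frac{\pi^2(N^2-1)}{24N}-\frac{\pi^2}{N^2}\sum_i\mu_i(N-\mu_i).
\]
The only such subset with $n$ elements is $\{1,3,\ldots,N-1\}$, and it labels a single state. For a subset with $k$ elements, the spacing condition gives
\[
\sum_i\mu_i(N-\mu_i)=kn^2-\sum_i(\mu_i-n)^2\le kn^2-\tfrac13k(k^2-1),
\]
with equality for $k=n$. The right side increases by $n^2-k(k-1)\ge n$ in going from $k-1$ to $k\le n$. So the groundstate is unique, and
\begin{equation}
E_N=-\frac{\pi^2}{24}\left(N+\frac5N\right),\qquad\gamma_N\ge\frac{\pi^2}{2N}.
\label{isegap}
\end{equation}

The second is the groundstate correlation function \cite{corr},
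\begin{equation}
C(r)=\langle{\bf S}_1\cdot{\bf S}_{1+r}\rangle
=\frac{3(-1)^r}{2N\sin(\pi r/N)}\sum_{k=1}^{n}\frac{\sin[(2k-1)\pi r/N]}{2k-1}=C(N-r).
\end{equation}
The sum is a partial Fourier sum of a square wave, and is bounded uniformly in $r$ and $N$. Since $N\sin(\pi r/N)\ge2r$ for $r\le n$, we have $\sum_{r=1}^n|C(r)|=O(\log N)$.

Reflection positivity follows, as usual for power law couplings \cite{FILS}, from a Laplace transform:
\begin{equation}
J_N(r)=j_N(r)+j_N(N-r),\qquad
j_N(r)=\sum_{k\ge0}\frac1{(r+kN)^2}=\int_0^\infty\frac{t\,e^{-tr}\,dt}{1-e^{-tN}} .
\label{laplace}
\end{equation}
We again rotate the odd sites about the $y$ axis, and write ${\bf T}_i$ for the operator into which ${\bf S}_i$ is carried. For the cut into equal halves, the spin on site $N+1-k$ acts as $c\mapsto-c\,{\bf T}_k$. Consequently
\begin{equation}
H_Nc=Kc+cK-\sum_{a=x,y,z}\int_0^\infty\frac{t\,dt}{1-e^{-tN}}\left(V^a_tcV^a_t+W^a_tcW^a_t\right),
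\label{isematrix}
\end{equation}
where $K$ contains the couplings within one half, and
\[
V^a_t=\sum_{i=1}^ne^{-t(i-1/2)}T^a_i,\qquad W^a_t=\sum_{i=1}^ne^{-t(i-1/2)}T^a_{n+1-i}.
\]
Thus (\ref{rp}) and (\ref{sqrt}) hold, and with them (\ref{key}), (\ref{odlro}) and (\ref{reduce}).

To bound $\epsilon_N$ we use the concavity of $\rho\mapsto\Tr\rho^{1/2}B\rho^{1/2}B$ for Hermitian $B$ \cite{WYL}. Suppose $B$ does not act on one of the two end sites of the half ring. Averaging $\rho$ over all unitaries on that site replaces it by $\sigma\otimes{\bf 1}/d$. These unitaries commute with $B$, so concavity gives
\begin{equation}
\Tr\chi B\chi B\ge\Tr\rho^{1/2}B\rho^{1/2}B .
\label{wy}
\end{equation}
Now write (\ref{isematrix}) for the ring of $L$ sites and take its expectation value in $\chi$. The $K$ terms depend only on $\sigma$. For the $V$ terms we use (\ref{wy}) with $\sigma=\Tr_n\rho$, and for the $W$ terms with $\sigma=\Tr_1\rho$. The right sides are correlations in the $N$ site ring, since $\sum_a\Tr\rho^{1/2}T_i^a\rho^{1/2}T_k^a=-C(i+k-1)$. Counting the pairs of sites at each distance,
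\begin{align}
\langle\chi|H_L|\chi\rangle
&\le2\sum_{r=1}^m(m-r)J_L(r)C(r)+2\sum_{r=1}^{L-1}\min(r,L-r)\,j_L(r)C(r)\nonumber\\
&=\sum_{r=1}^m\left[LJ_L(r)-2g(r)\right]C(r)+2\sum_{r=3}^ng(r-2)C(r),
\label{iseenergy}
\end{align}
where $g(r)=r\,j_L(L-r)$. In the second line we replaced $r$ by $N-r$ in the terms with $r>m$. We compare this with
\begin{equation}
\frac LNE_N=\sum_{r=1}^mLJ_N(r)C(r)+mJ_N(n)C(n).
\label{compare}
\end{equation}

The series in (\ref{laplace}) gives $J_L(r)-J_N(r)=O(N^{-3})$ and $g'(r)=O(N^{-2})$, uniformly for $0<r\le m$. Also $g(0)=0$, $2g(m)=m\pi^2/L^2$ and $J_N(n)=\pi^2/N^2$. The coefficients of $C(r)$ in (\ref{iseenergy}) and (\ref{compare}) therefore differ by $O(N^{-2})$, uniformly for $1\le r\le n$. By (\ref{isegap}), $(L/N)E_N-E_L=O(N^{-2})$. Altogether $\epsilon_N=O(N^{-2}\log N)$, and (\ref{reduce}) with $\gamma_L\ge\pi^2/2L$ proves (\ref{mainise}).

The constants $d^{-1/2}$ in (\ref{general}) and $1/d$ in (\ref{odlro}) cannot be improved. If $A^a=0$ and $b$ has a nondegenerate lowest eigenvector, the groundstate is a product state and both values are attained. The value $1/d$ is also approached in (\ref{xxz}), for each $S$, as $\Delta\to\infty$ at fixed $N$, since the groundstate then becomes an equal superposition of the two N\'eel states. For the critical spin-$\frac12$ chains, the extrapolations of \cite{TSA} lie about $0.1$ above our bound.

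We have not determined the limit of $\Omega_N$ or shown that it exists, and we have not treated the insertion of two spins that are far apart. For $\Delta>1$, or any other chain (\ref{class}) with unique groundstates but no known gap bound, we obtain (\ref{odlro}) and a weaker form of (\ref{general}). Fix $\delta>0$. The part of $\chi$ with energy above $E_L+\delta/N$ has squared norm at most $N\epsilon_N/\delta$, which tends to zero by (\ref{sum}). By (\ref{key}), deleting a singlet therefore leaves spectral weight at least $1/d-o(1)$ within $\delta/N$ of the groundstate energy.

Finally we return to the application proposed in \cite{TSA}. The infinite $U$ Hubbard wavefunction of Ogata and Shiba \cite{OS} contains the spin-$\frac12$ Heisenberg groundstate as a factor. Moving a singlet pair of electrons past $r$ other electrons has spin matrix element $G(r)$, up to a sign. The argument of \cite{TSA} for the leading pair correlations requires that this matrix element not decay. Splitting $\phi$ into its components along and orthogonal to $\Psi_L$ gives
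\[
|G(r)|\ge2\Omega_N^2-\|\phi\|^2 .
\]
For spin $\frac12$ the singlet projectors on two adjacent bonds sum to an operator of norm $\frac32$, so $\|\phi\|^2\le\frac34$. Hence
\begin{equation}
\liminf_{N\to\infty}\ \min_r|G(r)|\ge\tfrac14
\end{equation}
for the spin-$\frac12$ Heisenberg, ISE and $XY$ chains. The spin factor thus stays bounded away from zero at all separations. The charge factor was computed in \cite{TSA} by bosonization, and we have not addressed it.

\begin{thebibliography}{99}

\bibitem{pwa} P.~W.~Anderson, {\it Princeton RVB Book}, unpublished, as cited in \cite{TSA}.

\bibitem{TSA} J.~C.~Talstra, S.~P.~Strong and P.~W.~Anderson, Phys. Rev. Lett. {\bf 74}, 5256 (1995); cond-mat/9411074.

\bibitem{PS} T.~Pruschke and H.~Shiba, Phys. Rev. B {\bf 46}, 356 (1992).

\bibitem{HS} F.~D.~M.~Haldane, Phys. Rev. Lett. {\bf 60}, 635 (1988); B.~S.~Shastry, Phys. Rev. Lett. {\bf 60}, 639 (1988).

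\bibitem{later} J.~C.~Talstra, cond-mat/9509178; J.~C.~Talstra and S.~P.~Strong, cond-mat/9704001; T.~Kulka, M.~Panfil, M.~Berciu and K.~Wohlfeld, arXiv:2303.02276.

\bibitem{KLS} T.~Kennedy, E.~H.~Lieb and B.~S.~Shastry, J. Stat. Phys. {\bf 53}, 1019 (1988), following F.~J.~Dyson, E.~H.~Lieb and B.~Simon, J. Stat. Phys. {\bf 18}, 335 (1978).

\bibitem{Schupp} P.~Schupp, math-ph/0206021. See also E.~H.~Lieb and P.~Schupp, math-ph/9910037; J.~Wojtkiewicz and R.~Skolasi\'nski, arXiv:1410.5322.

\bibitem{SSA} E.~H.~Lieb and M.~B.~Ruskai, J. Math. Phys. {\bf 14}, 1938 (1973); G.~Lindblad, Commun. Math. Phys. {\bf 40}, 147 (1975).

\bibitem{GT} S.~Golden, Phys. Rev. {\bf 137}, B1127 (1965); C.~J.~Thompson, J. Math. Phys. {\bf 6}, 1812 (1965).

\bibitem{LY} T.~Asano, J. Phys. Soc. Jpn. {\bf 29}, 350 (1970); M.~Suzuki and M.~E.~Fisher, J. Math. Phys. {\bf 12}, 235 (1971). The half plane form used here follows the treatment of exchange dynamics by J.~Borcea, P.~Br\"and\'en and T.~M.~Liggett, J. Amer. Math. Soc. {\bf 22}, 521 (2009).

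\bibitem{LYgap} C.~Rayudu and J.~Takahashi, arXiv:2607.10765; S.~Bravyi, D.~Gosset, Y.~Liu and B.~Wong, arXiv:2607.14401.

\bibitem{LM} E.~H.~Lieb and D.~C.~Mattis, J. Math. Phys. {\bf 3}, 749 (1962).

\bibitem{BB} J.~Borcea and P.~Br\"and\'en, Invent. Math. {\bf 177}, 541 (2009), Theorem 1.1.

\bibitem{Br} P.~Br\"and\'en, Adv. Math. {\bf 216}, 302 (2007), Theorem 5.6.

\bibitem{LSM} E.~Lieb, T.~Schultz and D.~Mattis, Ann. Phys. (N.Y.) {\bf 16}, 407 (1961).

\bibitem{motif} F.~D.~M.~Haldane, Z.~N.~C.~Ha, J.~C.~Talstra, D.~Bernard and V.~Pasquier, Phys. Rev. Lett. {\bf 69}, 2021 (1992); D.~Bernard, M.~Gaudin, F.~D.~M.~Haldane and V.~Pasquier, J. Phys. A {\bf 26}, 5219 (1993); J.~Lamers, V.~Pasquier and D.~Serban, arXiv:2004.13210.

\bibitem{corr} A.~E.~B.~Nielsen, J.~I.~Cirac and G.~Sierra, J. Stat. Mech. P11014 (2011); J.-M.~St\'ephan and F.~Pollmann, arXiv:1608.06856.

\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, Commun. Math. Phys. {\bf 62}, 1 (1978).

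\bibitem{WYL} E.~P.~Wigner and M.~M.~Yanase, Proc. Natl. Acad. Sci. USA {\bf 49}, 910 (1963); E.~H.~Lieb, Adv. Math. {\bf 11}, 267 (1973).

\bibitem{OS} M.~Ogata and H.~Shiba, Phys. Rev. B {\bf 41}, 2326 (1990).

\end{thebibliography}
\end{document}
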